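\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rN}{\mathbb{R}^N}
\newcommand{\Nn}{\mathbb{N}_0}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\Bo}{\mathring{\mathrm{B}}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
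\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}{\mathbin{\lrcorner}}
\newcommand{\skp}[2]{\langle#1,#2\rangle}

\title{\sc A Short Proof of the Weighted Hodge-Helmholtz Decompositions
in Irregular Exterior Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Pauly's theorem on Hodge-Helmholtz
decompositions of polynomially weighted $\rL^2$-spaces of $q$-forms in nonsmooth
exterior domains with variable media. We take the ordinary orthogonal decomposition
and read off the decay of its two parts from one convolution formula in $\rN$.
Negative weights follow by duality. No weighted solution theory and no regularity
theory are needed. The medium may be merely measurable, and it may approach the
identity more slowly than was required before. Two assertions in the printed theorem
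are false as they stand. We give counterexamples and prove the correct versions.

\medskip\noindent{\bf Key Words } Hodge-Helmholtz decompositions, exterior domains,
weighted spaces, Dirichlet forms

\noindent{\bf AMS MSC-Classifications } 35Q60, 58A10, 58A14, 78A30
\end{abstract}

\tableofcontents

\section{Introduction}

Splitting a field into an irrotational and a solenoidal part is a basic step in the
study of Maxwell's equations. For square integrable $q$-forms on a domain
$\Omega\subset\rN$, filled with a medium $\eps$, the projection theorem gives the
orthogonal decomposition
\begin{equation}\label{intro}
\rL_0=\bR_0\oplus\sH\oplus\bD_0
\end{equation}
into limits of rotations, Dirichlet forms, and limits of divergences multiplied by
$\eps^{-1}$; see Picard \cite{picard}. (The notation is explained in
section~\ref{secdef}.) If $\Omega$ is an exterior domain, one would like to have the
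same in the space $\rL_s$ of forms $F$ for which $(1+|x|^2)^{s/2}F$ is square
integrable.

For $\Omega=\rN$ and $\eps=\Id$ this question was answered by Weck and Witsch
\cite{ww}, building on McOwen's work on the Laplacian \cite{mcowen}. The
decomposition persists for $|s|<N/2$. For $s>N/2$ a finite dimensional summand is
missing, and for $s<-N/2$ the summands have a finite dimensional intersection.
Vector fields in smooth exterior domains with $\eps=\Id$ were treated by
Specovius-Neugebauer \cite{spec} and, for Muckenhoupt weights, by Farwig and Sohr
\cite{fs}. Lockhart \cite{lock} developed a related theory on smooth manifolds with
ends.

Nonsmooth boundaries and variable media are due to Pauly \cite[Theorem 3.2]{pauly},
and we know of no other proof of his theorem. He first decomposes $F$ twice with
respect to a weighted scalar product and then removes the remainder by solving two
static Maxwell problems in weighted Sobolev spaces. This rests on the Fredholm theory
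of \cite{static}, and hence on the results of \cite{ww} and on weighted regularity
theorems. The last formula of the theorem also uses a separate construction of
growing Dirichlet forms.

Our proof solves no boundary value problem. For $s\geq0$ a form $F\in\rL_s$ already
has a decomposition $F=U+V$ by \eqref{intro}, and it only remains to find out how $U$
decays. Because of its boundary condition, $U$ stays irrotational when it is extended
by zero to $\rN$. If $\eta$ is a cut-off function vanishing near the boundary, this
yields
\begin{equation}\label{idea}
U=\Pi\big(F+(\eta\eps-\Id)V\big)-\rot(\Phi*g).
\end{equation}
Here $\Pi$ is the Helmholtz projection of the whole space, $\Phi$ is Newton's kernel,
and $g$ has compact support. The boundary has disappeared, and the medium enters only
through a decaying factor. So \eqref{idea} improves the decay of $U$ and $V$ step by
step, until the multipole terms of the kernel appear. These account for the missing
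summand. The results for $s<0$ are obtained by taking annihilators.

We use only Plancherel's and Liouville's theorems, the multipole expansion of a Newton
potential, and textbook functional analysis. The hypotheses become weaker as well:
$\eps$ need not be differentiable anywhere, the condition on its rate $\tau$ of
convergence is just $\tau>\max\{0,|s|-N/2\}$, and the weight $s=N/2-1$ is allowed.

Two assertions of \cite[Theorem 3.2]{pauly} cannot be proved, because they are not
true in general. They are the third decomposition in part (i), together with its
stated intersection, and the last formula of part (iv) in the degenerate rank $q=N$.
We prove all the other assertions and correct these two; see Remark~\ref{remcorr} and
the appendix.

Several ingredients are borrowed. Lemma~\ref{whole} combines Stein's estimate for
singular integrals with power weights \cite{stein} and the subtraction of a Taylor
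polynomial from the kernel, as in \cite{mcowen}. Comparison with the whole space
through a cut-off function is a standard device, compare \cite{spec,fs}, and so is the
stepwise improvement of decay. The calculus with $x\wedge$ and $x\ip$, the form of the
missing summand, and the idea of counting dimensions for the last formula come from
\cite{ww,pauly}. What we add is the observation that \eqref{idea} and duality give the
whole theorem.

\section{Definitions and preliminaries}\label{secdef}

Let $N\geq3$ and $1\leq q\leq N-1$; for the two remaining ranks see
Remark~\ref{remcorr}. Let $\Omega\subset\rN$ be a domain with compact complement. We
put $r=|x|$ and $\rho=(1+r^2)^{1/2}$, and we fix a real $\eta\in C^\infty(\rN)$ which
vanishes on a ball containing $\rN\setminus\Omega$ in its interior and equals $1$ for
$r\geq r_2$. As in \cite{pauly} we write
\[
\rot=\sum_j\dd x_j\wedge\partial_j,\qquad \dv=\sum_j\dd x_j\ip\partial_j,\qquad
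\Delta=\rot\dv+\dv\rot .
\]
The medium $\eps$ is a bounded, measurable, real, symmetric and uniformly positive
definite transformation of $q$-forms with
\[
|\eps-\Id|\leq C\rho^{-\tau}\qquad\text{for some }\tau>0 .
\]
We call a weight $s\in\mathbb{R}$ \emph{regular} if $|s|-N/2\notin\Nn$ and
$\tau>|s|-N/2$. In particular every $s$ with $|s|<N/2$ is regular.

Let $\rL_s$ be the space of $q$-forms $F$ with $\rho^sF\in\rL^2(\Omega)$, and let
$\skp{\cdot}{\cdot}$ be the $\rL^2$-pairing. \emph{The symbols $\perp$ and $\oplus$
always refer to $\skp{\eps\,\cdot}{\cdot}$}, which puts $\rL_s$ and $\rL_{-s}$ in
duality. The annihilator of a space with index $s$ is taken in $\rL_{-s}$. Direct sums
are written $\dotplus$. Test forms are smooth forms with compact support in $\Omega$.
We define
\begin{align*}
\rR_s&:=\{U\in\rL_s:\ \rho^s(\varphi_n-U)\to0,\ \rho^{s+1}\rot\varphi_n\to0
\text{ in }\rL^2\text{ for some test forms }\varphi_n\},\\
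\rD_s&:=\{V\in\rL_s:\ \dv\eps V=0\},\qquad
\sH_s:=\rR_s\cap\rD_s,\qquad\sH:=\sH_0 .
\end{align*}
Thus $\rR_s$ consists of the irrotational forms with vanishing tangential trace, and
$\sH_s$ of the Dirichlet forms. Let $\cX$ be the space of rotations of test forms of
rank $q-1$. Let $\cY$ be the space of all $\eps^{-1}\dv W$, where $W$ is a
$(q+1)$-form with bounded support and $W,\dv W\in\rL^2(\Omega)$. Then $\cX\perp\cY$ and
\begin{equation}\label{ann}
\rD_s=\rL_s\cap\cX^\perp,\qquad\rR_s=\rL_s\cap\cY^\perp .
\end{equation}
Only the inclusion $\rL_s\cap\cY^\perp\subset\rR_s$ needs a proof. Let
$U\in\rL_s\cap\cY^\perp$ and $\phi=1-\eta(\cdot/n)$. The product rule gives
$\skp{\phi U}{\dv W}=-\skp{\dd\phi\wedge U}{W}$ whenever $W,\dv W\in\rL^2$. The adjoint
of the maximal operator $-\dv$ is the closure of $\rot$ on test forms. Hence there are
test forms $\varphi_j$ with $\varphi_j\to\phi U$ and $\rot\varphi_j\to\dd\phi\wedge U$
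in $\rL^2$, and after a further cut-off their supports lie in a fixed ball. As
$n\to\infty$ we have $\phi U\to U$ in $\rL_s$ and $\rho^{s+1}\dd\phi\wedge U\to0$ in
$\rL^2$, because $|\dd\phi|\leq C/\rho$. So $U\in\rR_s$.

By \eqref{ann}, $\rR_s$ and $\rD_s$ are closed in $\rL_s$, and $\rR_s=\rR_t\cap\rL_s$
for $t\leq s$. Put $s_q:=1-N/2$ if $q=1$ and $s_q:=-N/2$ otherwise. For $s>s_q$ we set
\begin{equation}\label{bold}
\bL_s:=\rL_s\cap\sH^\perp,\qquad\bR_s:=\rR_s\cap\sH^\perp,\qquad
\bD_s:=\rD_s\cap\sH^\perp .
\end{equation}
This makes sense at once for $s\geq0$, and for $s_q<s<0$ by Corollary~\ref{dir}. From
\eqref{ann} and the projection theorem we obtain \eqref{intro}, with
\begin{equation}\label{zero}
\bR_0=\overline{\cX},\qquad\bD_0=\overline{\cY},\qquad\rL_0=\rR_0\oplus\bD_0 .
\end{equation}

We recall the two assumptions made on $\Omega$ in \cite{pauly}. The \emph{Maxwell local
compactness property} {\sf MLCP} will be used only in the following form: for
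$\eps=\Id$ the embedding $\sH\hookrightarrow\rL_{-1}$ is compact. The \emph{static
Maxwell property} {\sf SMP} provides in addition spaces $\Bo\subset\rR_0$ and, for
$q\neq1$, $\rB\subset\rD_0$ of forms with bounded supports, such that
\[
\dim\Bo=\dim\rB=\dim\sH<\infty,\qquad\sH\cap\Bo^\perp=\sH\cap\rB^\perp=\{0\}.
\]
Each of them is then in perfect duality with $\sH$. Therefore, for $t\geq0$,
\begin{equation}\label{Bsum}
\rR_t=\bR_t\dotplus\Bo,\qquad\rD_t=\bD_t\dotplus\rB,\qquad
\rR_{-t}=(\rR_{-t}\cap\rB^\perp)\dotplus\sH .
\end{equation}
For $s\leq s_q$ these spaces replace $\sH$ in the definition:
\begin{equation}\label{boldB}
\bD_s:=\rD_s\cap\Bo^\perp,\qquad\bR_s:=\rR_s\cap\rB^\perp\quad(q\neq1).
\end{equation}
Lemma~\ref{dual} shows that \eqref{boldB} agrees with \eqref{bold} for $s>s_q$.

Finally we need some homogeneous forms. For an integer $k\geq0$ or $k\leq-N$ let
$\cZ_k$ be the space of smooth $q$-forms $H$ on $\rN\setminus\{0\}$ with $\rot H=0$ and
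$\dv H=0$ whose Cartesian coefficients are homogeneous of degree $k$. The coefficients
are harmonic, so $\dim\cZ_k<\infty$. A \emph{potential} of $H\in\cZ_k$ is a smooth form
$P$ on $\rN\setminus\{0\}$, homogeneous of degree $k+2$, with
$\rot\dv P=H=-\dv\rot P$.

\begin{lem}\label{hom}
Every $H\in\cZ_k$ has a potential, and $\dim\cZ_k=\dim\cZ_{-N-k}$.
\end{lem}

\begin{proof}
Let $e=x\wedge$ and $\iota=x\ip$. Then $e^2=\iota^2=0$ and $e\iota+\iota e=r^2$.
Moreover, $\rot$ anticommutes with $e$, and $\dv$ with $\iota$. On $q$-forms of degree
$k$ Euler's identity gives
\[
\rot\iota+\iota\rot=k+q=:a,\qquad\dv e+e\dv=k+N-q=:b .
\]
None of $a$, $b$ and $c:=a+b+2=N+2k+2$ is zero. We find $\rot\iota H=aH$ and
$\dv eH=bH$. Applying the same rules to $\iota H$ and $eH$ gives
$\dv e\iota H=(b+2)\iota H$ and $\rot\iota eH=(a+2)eH$. Hence
\[
P:=\frac1c\Big(\frac{e\iota H}{a}-\frac{\iota eH}{b}\Big)\qquad\text{satisfies}\qquad
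\dv P=\frac{\iota H}{a}=\frac{c\,\iota P}{r^2},\quad
\rot P=-\frac{eH}{b}=\frac{c\,eP}{r^2}.
\]
So $P$ is a potential of $H$, and $r^{-c}P\in\cZ_{-N-k}$. The linear map
$H\mapsto r^{-c}P$ is injective, and $k$ and $-N-k$ may be interchanged.
\end{proof}

We choose a basis in each $\cZ_{-N-\sigma}$, $\sigma\in\Nn$, and any one potential for
each basis element. We put
\[
\cT_s:=\sum_{0\leq\sigma\leq s-N/2}\cZ_{-N-\sigma},\qquad m_s:=\dim\cT_s,
\]
and let $\cP_s$ be the span of the potentials belonging to $\cT_s$. Then
$\rot\dv:\cP_s\to\cT_s$ is bijective and $\eta\cT_s\cap\rL_s=\{0\}$. For $s<N/2$ we have
$\cT_s=\{0\}$.

\begin{rem}
In the notation of \cite{pauly}, and omitting $\Omega$,
\begin{gather*}
\rR_s={}_0\mathring{\mathrm R}^q_s,\quad\rD_s=\eps^{-1}{}_0\mathrm D^q_s,\quad
\bR_s={}_0\mathring{\mathbb R}^q_s,\quad\bD_s=\eps^{-1}{}_0\mathbb D^q_s,\quad
\bL_s={}_\eps\mathbb L^{2,q}_s,\\
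\Bo=\operatorname{Lin}\mathring{\mathrm B}^q,\quad
\rB=\eps^{-1}\operatorname{Lin}\mathrm B^q,\quad
\cT_s=\bar{\mathcal H}^q_s,\quad\cP_s=\bar{\mathscr P}^q_{s-2}.
\end{gather*}
Indeed, the tower forms $H^q_{\sigma,m}$ used there are an explicit basis of
$\cZ_{-N-\sigma}$ \cite[section 2]{static}, and $P^q_{\sigma,m}$ is a potential of
$H^q_{\sigma,m}$ by the tower equations. For regular $s$, $\eps$ maps
$\rL_s\dotplus\eta\cT_s$ onto itself. These facts serve only to compare the statements.
\end{rem}

\section{Results}

We put $\Delta_\eps:=\rot\dv+\eps^{-1}\dv\rot$ and
$\bR_{<N/2}:=\bigcap_{0\leq t<N/2}\bR_t$, and we define $\bD_{<N/2}$ in the same way.
The {\sf SMP} is assumed in (ii) and wherever $\Bo$, $\rB$ or \eqref{boldB} occur.
Otherwise nothing is assumed about the boundary unless we say so.

\begin{theo}\label{main}
Let $s$ be regular.
\begin{itemize}
\item[\bf(i)] For $s<-N/2$ we have $\rL_s=\rR_s+\rD_s$. The intersection $\sH_s$
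satisfies $\dim(\sH_s/\sH)=m_{-s}$, and it is finite dimensional under the {\sf MLCP}.
Furthermore,
\[
\rL_s=\rR_s+\bD_s,\qquad\rR_s\cap\bD_s=\sH_s\cap\Bo^\perp,
\]
and for $q\neq1$
\begin{equation}\label{corrected}
\rL_s\cap\sH_{-s}^\perp=\bR_s+\bD_s,\qquad
\bR_s\cap\bD_s=\sH_s\cap\Bo^\perp\cap\rB^\perp .
\end{equation}
\item[\bf(ii)] For $-N/2<s\leq1-N/2$ we have
\[
\rL_s=\rR_s\dotplus\bD_s\quad(q=1),\qquad
\rL_s=\bR_s\dotplus\bD_s\dotplus\sH\quad(q\neq1).
\]
\item[\bf(iii)] For $s_q<s<N/2$ we have $\bL_s=\bR_s\dotplus\bD_s$. The sum is
orthogonal if $s\geq0$.
\item[\bf(iv)] For $s>N/2$ we have
\begin{align*}
\bL_s&=\Big(\big([\rL_s\dotplus\eta\cT_s]\cap\bR_{<N/2}\big)\oplus
\big([\rL_s\dotplus\eta\cT_s]\cap\bD_{<N/2}\big)\Big)\cap\rL_s,\\
\bL_s&=(\bR_s\oplus\bD_s)\dotplus\Delta_\eps\eta\cP_s,\\
\rL_s\cap\sH_{-s}^\perp&=\bR_s\oplus\bD_s .
\end{align*}
\end{itemize}
The projections belonging to the direct decompositions are continuous.
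\end{theo}

\begin{rem}
In \cite{pauly} it is assumed that $\eps$ is $C^1$ near infinity with decaying
derivatives, that $s\notin(N/2-1+\Nn)\cup(-N/2-\Nn)$, and that
$\tau>\max\{0,s+1-N/2\}$ and $\tau\geq-s-1$. Every such $s$ is regular. The further
condition $\tau\geq N/2-1$, imposed there for the last formula of (iv), is not needed.
\end{rem}

\begin{rem}\label{remcorr}
\begin{itemize}
\item In place of \eqref{corrected}, \cite{pauly} states that $\rL_s=\bR_s+\bD_s$ with
intersection $\sH_s\cap\Bo^\perp$. This holds if and only if $\sH=\{0\}$, and the
equation $\rL_s=\bR_s+\bD_s$ can fail by itself. Both facts are shown in the appendix.
\item The ranks $0$ and $N$ are admitted in the statement of \cite[Theorem 3.2]{pauly},
though not in its proof. For $q=0$ we have $\rD_s=\rL_s$, and for $q=N$ we have
$\rR_s=\rL_s$. The other summand is $\sH_s$, which is at most one dimensional and
vanishes for $s\geq-N/2$, and there are no tower forms. So all assertions are trivial,
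except that the last formula of (iv) now says $\sH_{-s}=\{0\}$. For $q=0$ this means
that the boundary condition excludes constants, as is supposed in \cite{pauly}. For
$q=N$ it is false, since $\eps^{-1}\dd x_1\wedge\dots\wedge\dd x_N\in\sH_{-s}$. The
correct formula in this rank is $\rL_s=\bR_s$.
\end{itemize}
\end{rem}

\section{Proofs}

We begin in the whole space. Let $\Phi$ be the fundamental solution of $\Delta$ which
is a multiple of $r^{2-N}$. For a $q$-form $G\in\rL^2(\rN)$ with compact support put
$\Pi G:=\rot\dv(\Phi*G)$. By Plancherel's theorem $\Pi$ is bounded in $\rL^2$, and
\begin{equation}\label{Pi}
\rot\Pi G=0,\qquad\dv\Pi G=\dv G .
\end{equation}
Off the support of $G$ we have $\Pi G=K*G$, where $Kc:=\rot\dv(\Phi c)$ for constant
$q$-forms $c$. Note that $\partial^\alpha Kc\in\cZ_{-N-|\alpha|}$.

\begin{lem}\label{whole}
If $|s|<N/2$, then $\Pi$ extends to a bounded operator in $\rL_s(\rN)$, and \eqref{Pi}
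remains true. If $s>N/2$ and $s-N/2\notin\Nn$, then $\Pi$ maps $\rL_s(\rN)$ into
$\rL_s(\rN)+\eta\cT_s$.
\end{lem}

\begin{proof}
Let $n$ be the least element of $\Nn$ with $s<N/2+n$. Put $\beta:=-N/2$ if $n=0$ and
$\beta:=N/2+n-1$ otherwise, so that $\beta<s$. By the Cauchy-Schwarz inequality
\[
MG:=\sum_{|\alpha|<n}\frac{\partial^\alpha K}{\alpha!}\int(-y)^\alpha G(y)\,\dd y
\]
defines a continuous map $\rL_s(\rN)\to\cT_s$. It suffices to show that
$A:=\Pi-\eta M$ is bounded in the norm of $\rL_s(\rN)$.

Let $\chi_j$, $j\in\Nn$, be the indicator function of the shell
$\{2^j\leq\rho<2^{j+1}\}$. Let $x$ lie in the $j$th shell and $y$ in the $k$th. Fix
$j_0$ so large that $j\geq k+j_0$ implies $|x|\geq\max\{2|y|,r_2\}$.
\begin{itemize}
\item If $j\geq k+j_0$, the kernel of $A$ at $(x,y)$ is $O(2^{kn-j(N+n)})$ by Taylor's
formula.
\item If $k\geq j+j_0$, the kernel of $\Pi$ is $O(2^{-kN})$.
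\item For all $j,k$ the term of $\eta M$ with index $\alpha$ has kernel
$O(2^{k|\alpha|-j(N+|\alpha|)})$.
\end{itemize}
A kernel bounded by $\kappa$ on the product of the two shells defines an operator of
norm at most $C\kappa2^{(j+k)N/2}$ in $\rL^2$. For $|j-k|<j_0$ we use the
$\rL^2$-bound of $\Pi$. Altogether
\[
\|\chi_jA\chi_k\|_{\rL^2\to\rL^2}\leq C
\begin{cases}2^{-(j-k)(N/2+n)},&j\geq k,\\ 2^{-(j-k)\beta},&j\leq k.\end{cases}
\]
With $\gamma:=\min\{N/2+n-s,\,s-\beta\}>0$ it follows that
\[
2^{js}\|\chi_jAG\|_{\rL^2}\leq C\sum_k2^{-\gamma|j-k|}\,2^{ks}\|\chi_kG\|_{\rL^2},
\]
and Young's inequality for sequences finishes the proof.
\end{proof}

Next we derive formula \eqref{idea}. Forms on $\Omega$ are extended by zero.

\begin{lem}\label{rep}
Let $t\in\mathbb{R}$, $U\in\rR_t$ and $V\in\rD_t$, and put
\[
G:=U+\eta\eps V,\qquad g:=\dv(\eta\eps V)=\dd\eta\ip\eps V,\qquad w:=\rot(\Phi*g).
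\]
\begin{itemize}
\item[\bf(i)] We have $w\in\rL_s(\rN)$ for all $s<N/2-1$. If $q\neq1$ or $V\in\bD_0$,
then $w\in\rL_s(\rN)+\eta\cT_s$ for all $s$.
\item[\bf(ii)] If $G\in\rL_u(\rN)$ for some $|u|<N/2$, then
\[
U=\Pi G-w+p,
\]
where $p$ is a polynomial form with $\rot p=0$ and $\dv p=0$, of degree less than
$-t-N/2$. In particular $p=0$ if $t>-N/2$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The form $g$ is square integrable and has compact support, so $w$ is locally square
integrable. Since $\dv g=0$, we have $\dv(\Phi*g)=0$ and $\dv w=g$. For large $r$ there
is the multipole expansion $\Phi*g=\sum_{k\geq0}v_k$, which may be differentiated term
by term. Here $v_k$ is homogeneous of degree $2-N-k$ and $v_0=\Phi\int g$. Thus
$w=O(r^{1-N})$, which is the first claim. Comparing degrees in $\dv w=0$ shows that
$\rot v_k\in\cZ_{1-N-k}$ for $k\geq1$. So the second claim follows once we know that
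$\int g=0$.

For a constant $(q-1)$-form $c$ we have $\skp{g}{c}=\skp{\eps V}{\dd\eta\wedge c}$. The
form $\dd\eta\wedge c$ is an irrotational test form, so it belongs to $\rR_0$ and is
orthogonal to $\bD_0$. If $q\neq1$, then $c=\rot\ell$ with a form $\ell$ having linear
coefficients, and $\dd\eta\wedge c=-\rot(\dd\eta\wedge\ell)\in\cX$ is orthogonal to all
of $\rD_t$. In both cases $\int g=0$.

(ii) Since $U$ is a limit of test forms whose rotations tend to zero, $\rot U=0$ holds
in all of $\rN$. Also $\dv U=\dv G-g$ in $\rN$. By \eqref{Pi}, the form
$p:=U-\Pi G+w$ satisfies $\rot p=0$ and $\dv p=0$, so it is harmonic. It lies in
$\rL_{\min\{t,u,0\}}(\rN)$ and is therefore a polynomial by Liouville's theorem. A
nonzero polynomial of degree $\sigma$ belongs to $\rL_v(\rN)$ only if $\sigma<-v-N/2$.
As $\min\{u,0\}>-N/2$, the bound on the degree follows.
\end{proof}

The following lemma is the main step.

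\begin{lem}\label{decay}
Let $s\geq0$ be regular and $t>-N/2$. Let $U\in\rR_t$ and $V\in\rD_t$ satisfy
$U+V\in\rL_s$. Suppose that $s<N/2-1$, or $q\neq1$, or $V\in\bD_0$. Then
$U-\eta H\in\rL_s$ for exactly one $H\in\cT_s$.
\end{lem}

\begin{proof}
With the notation of Lemma~\ref{rep} we have
\[
G=(U+V)+(\eta\eps-\Id)V,\qquad|\eta\eps-\Id|\leq C\rho^{-\tau}.
\]
First let $s<N/2$. We may assume $t\leq s$. Then $G\in\rL_u$ with
$u:=\min\{s,t+\tau\}$. By Lemmas \ref{whole} and \ref{rep}, $U=\Pi G-w\in\rL_u$, and
hence also $V\in\rL_u$. We replace $t$ by $u$ and repeat. After finitely many steps
$U,V\in\rL_s$.

Now let $s>N/2$. By the first part $V\in\rL_u$ for every $u<N/2$. Since $\tau>s-N/2$,
this gives $G\in\rL_s$. The same two lemmas show $U=\Pi G-w\in\rL_s+\eta\cT_s$.
Uniqueness follows from $\eta\cT_s\cap\rL_s=\{0\}$.
\end{proof}

\begin{cor}\label{dir}
We have $\sH_t=\sH$ for $-N/2<t\leq0$, and $\sH\subset\rL_{-s}$ for $s>s_q$. For regular
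$t\geq0$ we have $\dim(\sH_{-t}/\sH)\leq m_t$. The {\sf MLCP} implies $\dim\sH<\infty$.
\end{cor}

\begin{proof}
For a Dirichlet form $E$ take $U=E$ and $V=-E$. Lemma~\ref{decay} gives the first two
claims, and thus the third for $t<N/2$.

Let $t>N/2$ and $E\in\sH_{-t}$. Then $G=(\Id-\eta\eps)E\in\rL_u$ with
$u:=\min\{0,\tau-t\}>-N/2$. Lemma~\ref{rep} assigns to $E$, linearly, a polynomial
$p\in\sum_{0\leq\sigma<t-N/2}\cZ_\sigma$. This space has dimension $m_t$ by
Lemma~\ref{hom}. If $p=0$, then $E=\Pi G-w\in\sH_u=\sH$. This proves the third claim.

Finally, $\sH\cong\rR_0/\overline{\cX}$, so we may take $\eps=\Id$. The space
$\sH=\sH_{-1}$ is closed both in $\rL_0$ and in $\rL_{-1}$, so the two norms are
equivalent on it. By the {\sf MLCP} its unit ball is compact.
\end{proof}

We can now decompose $\rL_t$ for $t\geq0$. Put $\rS_t:=\Delta_\eps\eta\cP_t$.

\begin{lem}\label{pos}
For regular $t\geq0$ we have $\dim\rS_t=m_t$ and
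\[
\rL_t=(\rR_t\oplus\bD_t)\dotplus\rS_t,\qquad\bL_t=(\bR_t\oplus\bD_t)\dotplus\rS_t .
\]
\end{lem}

\begin{proof}
By \eqref{zero} each $F\in\rL_t$ is uniquely $F=U+V$ with $U\in\rR_0$ and $V\in\bD_0$.
Lemma~\ref{decay} yields $h(F)\in\cT_t$ with
\begin{equation}\label{h}
U-\eta h(F)\in\rL_t,\qquad V+\eta h(F)\in\rL_t .
\end{equation}
The map $h:\rL_t\to\cT_t$ is linear, and its kernel is $\rR_t\oplus\bD_t$.

Let $P\in\cP_t$ and $H:=\rot\dv P$. The forms $\dv\eta P$ and $\rot\eta P$ are smooth
and of order $O(r^{1-N})$, and they vanish near the boundary. Multiplying them by
$1-\eta(\cdot/n)$ and letting $n\to\infty$, we see that
\[
U:=\rot\dv\eta P\in\overline{\cX}=\bR_0,\qquad
V:=\eps^{-1}\dv\rot\eta P\in\overline{\cY}=\bD_0 .
\]
For $r>r_2$ we have $U=H$ and $U+V=(\Id-\eps^{-1})H=O(r^{-N-\tau})$. Since
$\tau>t-N/2$, it follows that $\Delta_\eps\eta P=U+V\in\bL_t$ and
$h(\Delta_\eps\eta P)=H$. Hence $h$ maps $\rS_t$ bijectively onto $\cT_t$, which gives
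the dimension and the first decomposition. The second follows by intersecting with
$\sH^\perp$, because $\bD_t,\rS_t\subset\sH^\perp$.
\end{proof}

The rest is duality. We use two standard facts. First, if a Banach space is the
algebraic direct sum of finitely many closed subspaces, then the projections are
continuous by the open mapping theorem, and so all partial sums are closed. Second, if
$M$, $M'$ and $M+M'$ are closed subspaces of a Banach space, then
\cite[Theorem 2.16]{brezis}
\begin{equation}\label{sum}
(M\cap M')^\perp=M^\perp+M'^\perp .
\end{equation}

\begin{lem}\label{dual}
Let $t\geq0$ be regular. Then
\begin{itemize}
\item[\bf(i)] $(\bR_t+\bD_t)^\perp=\sH_{-t}$ and $\dim(\sH_{-t}/\sH)=m_t$,
\item[\bf(ii)] $\rL_{-t}=\bD_t^\perp+\rR_t^\perp$, $\ \bD_t^\perp=\rR_{-t}$ and
$\bR_t^\perp=\rD_{-t}$,
\item[\bf(iii)] $\rR_t^\perp=\bD_{-t}$ and $\rD_t^\perp=\bR_{-t}$, whenever the right
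hand sides are defined.
\end{itemize}
Moreover, \eqref{bold} and \eqref{boldB} agree for all $s>s_q$.
\end{lem}

\begin{proof}
Since $\cX\subset\bR_t$ and $\cY\subset\bD_t$, \eqref{ann} gives
\begin{equation}\label{incl}
\rR_t^\perp\subset\bR_t^\perp\subset\rD_{-t},\qquad\bD_t^\perp\subset\rR_{-t}.
\end{equation}

(i) By \eqref{incl},
\[
\sH\subset\bL_t^\perp\subset(\bR_t+\bD_t)^\perp\subset\sH_{-t}.
\]
The middle inclusion has codimension $m_t$ by Lemma~\ref{pos}. The whole chain has
codimension at most $m_t$ by Corollary~\ref{dir}. So the two outer inclusions are
equalities.

(ii) The first equation is \eqref{sum} for $\rR_t$ and $\bD_t$. Accordingly write
$F\in\rL_{-t}$ as $F=U+V$ with $U\in\bD_t^\perp\subset\rR_{-t}$ and
$V\in\rR_t^\perp\subset\rD_{-t}$. If $F\in\rR_{-t}$, then $V\in\sH_{-t}$, so
$V\perp\bD_t$ by (i), and $F\perp\bD_t$. If $F\in\rD_{-t}$, then $U\in\sH_{-t}$, and in
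the same way $F\perp\bR_t$. Together with \eqref{incl} this proves (ii).

(iii) From (ii) and \eqref{Bsum} we get $\rR_t^\perp=\rD_{-t}\cap\Bo^\perp$ and
$\rD_t^\perp=\rR_{-t}\cap\rB^\perp$. If $-t>s_q$, then $\sH\subset\rL_t$, so
$\rR_t=\bR_t+\sH$ and $\rD_t=\bD_t+\sH$. In this case (ii) also gives
$\rR_t^\perp=\rD_{-t}\cap\sH^\perp$ and $\rD_t^\perp=\rR_{-t}\cap\sH^\perp$. This proves
(iii) and the last claim for $s\leq0$. For $s>0$ intersect the case $s=0$ with $\rL_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Put $t=-s$. Lemma~\ref{dual} and \eqref{incl} give $\rL_s=\rR_s+\rD_s$,
$\rL_s=\rR_s+\bD_s$ and the dimension of $\sH_s/\sH$. Under the {\sf MLCP},
$\dim\sH<\infty$ by Corollary~\ref{dir}. The stated intersections are immediate from
\eqref{boldB}. The space $\rR_t+\rD_t$ is closed, since it contains the closed subspace
$\rR_t\oplus\bD_t$ of finite codimension. So \eqref{sum} and Lemma~\ref{dual}\,(iii)
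yield $\sH_t^\perp=\rD_t^\perp+\rR_t^\perp=\bR_s+\bD_s$.

(ii), (iii) For $|s|<N/2$ we have
\[
\rL_s=\rR_s\dotplus\bD_s .
\]
For $s\geq0$ this is Lemma~\ref{pos}, and the sum is orthogonal. For $s<0$ it follows
from Lemma~\ref{dual}, because $\rR_s\cap\bD_s=\sH\cap\bD_s=\{0\}$ by
Corollary~\ref{dir}. This is (ii) for $q=1$. For $q\neq1$ we insert
$\rR_s=\bR_s\dotplus\sH$ from \eqref{Bsum}. If $s>s_q$, intersecting with $\sH^\perp$
gives (iii).

(iv) For $F\in\bL_s$ the parts $U$ and $V$ in \eqref{h} lie in $\bR_0$ and $\bD_0$, and
both lie in $\rL_s+\eta\cT_s$. This space is contained in $\rL_u$ for all $u<N/2$. So
one inclusion of the first formula holds, and the other is obvious. The second formula
is Lemma~\ref{pos}. The third follows by taking annihilators in
Lemma~\ref{dual}\,(i), since $\bR_s\oplus\bD_s$ is closed.

The projections are continuous by the open mapping theorem, as recalled above. For the
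first formula of (iv) we note that $h$ is continuous, having a closed kernel and finite
rank. The closed graph theorem then shows that $F\mapsto U-\eta h(F)$ is bounded in
$\rL_s$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Weighted Dirichlet forms}

Let $s<-N/2$ be regular and $q\neq1$. We examine the statement replaced by
\eqref{corrected}.

\begin{lem}
The two equations $\rL_s=\bR_s+\bD_s$ and $\bR_s\cap\bD_s=\sH_s\cap\Bo^\perp$ hold
together if and only if $\sH=\{0\}$. The first one fails whenever $\dim\sH>m_{-s}$.
\end{lem}

\begin{proof}
If $\sH=\{0\}$, then $\Bo=\rB=\{0\}$, and both equations follow from
Theorem~\ref{main}\,(i). Conversely, assume both and write $E\in\sH$ as $E=U+V$ with
$U\in\bR_s$ and $V\in\bD_s$. Then $V=E-U\in\sH_s\cap\Bo^\perp\subset\bR_s$. Hence
$E\in\sH\cap\rB^\perp=\{0\}$.

For $E\in\sH$, Lemma~\ref{decay} gives $H\in\cT_{-s}$, depending linearly on $E$, with
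$E-\eta H\in\rL_{-s}$. If $\dim\sH>m_{-s}$, then $H=0$ for some $E\neq0$. This form
belongs to $\sH_{-s}\subset\rL_s$ and is not orthogonal to itself. By \eqref{corrected}
it does not lie in $\bR_s+\bD_s$.
\end{proof}

\subsection{Vector fields in three dimensions}

Let $N=3$ and identify forms of rank $1$ and $2$ with vector fields in the usual way.
For $q=1$, $\rR_s$ consists of the curl-free fields with vanishing tangential trace,
and $\rD_s$ of the fields with $\dv\eps V=0$. For $q=2$, $\rR_s$ consists of the
divergence-free fields with vanishing normal trace, and $\rD_s$ of the fields with
$\curl\eps V=0$. In both cases $\cZ_{-3-\sigma}$ is spanned by the gradients of
$r^{-\sigma-2}y$, where $y$ is a spherical harmonic of order $\sigma+1$. Thus
Theorem~\ref{main} applies whenever $|s|\notin3/2+\Nn$ and $\tau>\max\{0,|s|-3/2\}$,
and
\[
m_s=n(n+2)\qquad\text{for }n+1/2<s<n+3/2,\quad n\in\Nn .
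\]

For a concrete counterexample take $q=2$, $\eps=\Id$ and $s=-2$, so that $m_{-s}=3$.
Let $\Omega$ be the exterior of $d$ disjoint smooth solid tori. Then $\sH$ is the space
of Neumann fields, whose dimension is the first Betti number $d$ of $\Omega$. All
hypotheses of \cite{pauly} are satisfied. The two equations of the last lemma are
incompatible already for $d=1$. For $d=4$ some nonzero Neumann field has no dipole
moment, and this field is not in $\bR_{-2}+\bD_{-2}$.

\end{document}
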